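\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hess}{\mathrm{D}^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

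\begin{document}

\title{Polynomially slow convergence of $p$-harmonic\\ to infinity-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in dimensions $d\geq4$ the solutions of the Dirichlet problem for $\Delta_pu=0$ need not approach their infinity-harmonic limit at the conjectured rate $p^{-1}$, nor at any rate $p^{-\theta}$ with $\theta>9/10$.
The example has a fixed domain, a fixed Lipschitz boundary datum, and a limit whose gradient is bounded away from zero.
A power of $p$ is still lost on domains of class $C^k$, for every finite $k$.
In the other direction, we prove an explicit rate for every continuous boundary datum on every bounded domain.
It is of order $p^{-1/2}$ for H\"older data of any exponent, and even for the modulus of continuity $\abs{\log r}^{-\kappa}$ with $\kappa>1/2$.
\end{abstract}

\section{Introduction}

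Let $\Omega\subset\R^d$ be a bounded domain. We compare the solution $u_p$ of
\begin{align}\label{eq:p}
\begin{dcases}\Delta_pu=0&\text{in }\Omega,\\ u=g_p&\text{on }\partial\Omega,\end{dcases}
\end{align}
where $\Delta_pu=\operatorname{div}(\abs{\nabla u}^{p-2}\nabla u)$, with the solution $u_\infty$ of
\begin{align}\label{eq:inf}
\begin{dcases}\Delta_\infty u=0&\text{in }\Omega,\\ u=g_\infty&\text{on }\partial\Omega,\end{dcases}
\end{align}
where $\Delta_\infty u=\langle\nabla u,\hess u\,\nabla u\rangle$.
Aronsson \cite{Ar} found the second problem as the formal limit of the first while studying optimal Lipschitz extensions.
By the work of Bhattacharya, DiBenedetto and Manfredi \cite{BDM} and of Jensen \cite{Je}, $u_p\to u_\infty$ uniformly when the data agree; see the survey \cite{ACJ}.

Bungert \cite{Bu} made this convergence quantitative.
For Lipschitz data he proved the rate $p^{-1/4}$, and the rate $p^{-1/2}$ if $\abs{\nabla u_\infty}$ is bounded away from zero.
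He also observed that the fundamental solutions converge at the rate $p^{-1}$, and suggested that this may be the general rate, at least when the gradient does not vanish.
Nystr\"om \cite{Ny} has since combined the rate $p^{-1/4}$ with new interior estimates to obtain a rate for the gradients.
Related rates are known for the torsion problem \cite{BBM} and for parabolic equations \cite{KL}.

This leads to the following question.
\begin{center}
Is the error $u_p-u_\infty$ always of order $p^{-1}$, or at least of order $p^{-1+o(1)}$?
\end{center}
The answer is no in every dimension $d\geq4$.
Along a sequence of exponents the error can be as large as $p^{-9/10-o(1)}$, even if the gradient of $u_\infty$ is bounded away from zero.
We complement this with an upper bound that needs neither a condition on the gradient nor any regularity of the datum beyond continuity.
We do not determine the optimal exponent for Lipschitz data. For $d\geq4$ our results place it in $[1/2,9/10]$.

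The closest earlier work is \cite{Bu}, which relies on comparison with cones and finite differences.
Our proofs are different and build on several known ideas.
The lower bound uses the anisotropic scaling of Evans and Savin \cite{ESa}, which appears with a transversal diffusion term in \cite{Ny}.
It also uses the parabolic character of the infinity-Laplacian, for which see Evans and Smart \cite{ESm} and Xu \cite{Xu}.
The creation of a bulk term by many small holes is familiar from Cioranescu and Murat \cite{CM}, and our barriers are perturbed test functions in the spirit of Evans \cite{Ev89}.
The new observation is that \eqref{eq:p} and \eqref{eq:inf} form \emph{different averages} of data which oscillate along such holes.
For the upper bound we differentiate with respect to the viscosity and use Bernstein identities for the linearized operator, as in \cite{Ev10,ESm}.
The exponent $1/2$ is the usual one in vanishing viscosity problems with Lipschitz data.
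Our contribution there is a barrier which needs no gradient bound.

Section~\ref{sec:setting} contains the setting and the statements.
The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.
The two proofs are independent.

\section{Setting and main results}\label{sec:setting}

\subsection{Notation}

Throughout, $d\geq2$ and $\norm{\cdot}_\infty$ is the supremum norm on $\overline\Omega$.
A domain is of class $C^k$, $k\geq0$, if near each boundary point it is the region above the graph of a $C^k$ function.
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
A function $g$ has modulus $\omega$ if $\abs{g(x)-g(y)}\leq\omega(\abs{x-y})$ for all $x,y$.
Every continuous function on a compact set has a modulus and extends to $\R^d$ with the same modulus.
The letters $c,C$ denote positive constants that depend only on $d$, as do the constants in $O(\cdot)$ in the proofs.
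We write $\hess u[\xi,\xi]=\langle\xi,\hess u\,\xi\rangle$ and
\begin{align*}
\cN_\eps u:=\Delta_\infty u+\eps\abs{\nabla u}^2\Delta u,\qquad\eps\geq0.
\end{align*}

\subsection{Solutions of the \texorpdfstring{$p$}{p}-Laplace and infinity-Laplace equations}

\begin{definition}
Let $p>d$ and $g_p,g_\infty\in C(\partial\Omega)$.
A solution of \eqref{eq:p} is a weak solution $u_p\in W^{1,p}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$ with boundary values $g_p$.
A solution of \eqref{eq:inf} is a viscosity solution $u_\infty\in C(\overline\Omega)$ with boundary values $g_\infty$.
\end{definition}

\begin{remark}[Classical facts]
On every bounded open set both problems are uniquely solvable and obey the comparison principle \cite{HKM,Je,ACJ}.
For a fixed Lipschitz datum, $u_\infty$ is Lipschitz on $\overline\Omega$ and $u_p\to u_\infty$ uniformly \cite{BDM,Je,ACJ}.
Moreover, $u_p$ is a viscosity solution of $\cN_\eps u=0$ with $\eps=1/(p-2)$, see \cite{JLM}.
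Hence a smooth function with $\cN_\eps\varphi>0$ in an open subset of $\Omega$, and $\varphi\leq u_p$ on its boundary, satisfies $\varphi\leq u_p$ inside.
The same holds with all inequalities reversed, and for $u_\infty$ with $\eps=0$.
\end{remark}

The following result from a recent preprint is used only to bound the gradient of our example from below. No error estimate depends on it.

\begin{proposition}[{\cite[Theorem 1.1]{Op}; see also \cite{Ny}}]\label{prop:C1}
For $d\geq3$ there is $\alpha=\alpha(d)\in(0,1/3]$ such that every bounded infinity-harmonic function $u$ in a ball $B_r\subset\R^d$ belongs to $C^{1,\alpha}(B_{r/2})$, with
\[
r^{1+\alpha}[\nabla u]_{C^{0,\alpha}(B_{r/2})}\leq C\osc_{B_r}u.
\]
\end{proposition}

\subsection{Main results}

\begin{theorem}[Polynomial lower bound]\label{thm:lower}
Let $d\geq4$, let $k\geq0$ be an integer, and put
\[
\theta_0:=\frac9{10},\qquad\theta_k:=1-\frac1{12k+2}\quad\text{for }k\geq1.
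\]
There are a bounded domain $\Omega\subset\R^d$ of class $C^k$, a Lipschitz function $g$ on $\partial\Omega$, and exponents $p_j\to\infty$ such that the solutions with $g_p=g_\infty=g$ satisfy $\abs{\nabla u_\infty}\geq1/4$ in $\Omega$ and
\[
\norm{u_{p_j}-u_\infty}_\infty\geq p_j^{-\theta_k-o(1)}\qquad\text{as }j\to\infty.
\]
Furthermore, for any given positive function $\Lambda(p)=p^{o(1)}$ there is such an example with $\Omega$ of class $C^\infty$ and with the lower bound $\norm{u_{p_j}-u_\infty}_\infty\geq\Lambda(p_j)/p_j$.
\end{theorem}

\begin{theorem}[Convergence rate for continuous data]\label{thm:upper}
Let $\Omega\subset\R^d$ be any bounded domain, let $g_p,g_\infty\in C(\partial\Omega)$, and let $g_\infty$ have modulus $\omega$. Then for every $p>d$
\[
\norm{u_p-u_\infty}_\infty\leq\frac{C(d)}{\sqrt p}\int_0^{\sqrt p}\omega\bigl(e^{-s^2}\diam\Omega\bigr)\,\mathrm ds+\max_{\partial\Omega}\abs{g_p-g_\infty}.
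\]
\end{theorem}

In the following remarks we take $g_p=g_\infty$.

\begin{remark}[Asymptotic rate]
The bound of Theorem~\ref{thm:upper} tends to zero for every modulus.
If $\omega(r)=O(\abs{\log r}^{-\kappa})$ as $r\to0$, it is of order $p^{-1/2}$ for $\kappa>1/2$, of order $p^{-1/2}\log p$ for $\kappa=1/2$, and of order $p^{-\kappa}$ for $0<\kappa<1/2$.
In particular, the exponent is $1/2$ for all H\"older data, however small the H\"older exponent is.
\end{remark}

\begin{remark}[The optimal exponent]
Let $\theta^*(d)$ be the supremum of all $\theta$ such that $\norm{u_p-u_\infty}_\infty=O(p^{-\theta})$ for every bounded domain in $\R^d$ and every Lipschitz datum, with a constant that may depend on both. Then
\[
\tfrac12\leq\theta^*(d)\leq\tfrac9{10}\qquad\text{for }d\geq4,
\]
while \cite{Bu} gives $\frac14\leq\theta^*(d)\leq1$.
Our bounds remain true if one admits only limits whose gradient is bounded away from zero.
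\end{remark}

\subsection{Extensions and open problems}

Theorem~\ref{thm:upper} can replace the estimate of \cite{Bu} in the interpolation argument of \cite[Corollary 1.3]{Ny}, which then applies to rough boundary data as well.

We have no reason to believe that the exponents $\theta_k$ are sharp.
Our construction needs two variables to produce a heat operator, and two more in which $\Delta_\infty$ is not a divergence.
It therefore says nothing about $d\leq3$.
It also needs a corrugated boundary, and we do not know whether a power of $p$ can be lost on a convex domain.

\section{Proof of the lower bound}\label{sec:lower}

Let $d\geq4$. We use the coordinates
\[
x=(e^{-z}\cos t,\ e^{-z}\sin t,\ y),\qquad(t,z,y)\in\cQ:=\{\abs t<1,\ \abs z<1,\ \abs y<1\},
\]
where $y=(y_1,y')\in\R^{d-2}$, and we identify $\cQ$ with its image.
Distances and balls refer to these coordinates unless stated otherwise. They are comparable to the Euclidean ones.
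The Euclidean operators are
\[
\abs{\nabla u}^2=e^{2z}(u_t^2+u_z^2)+\abs{\nabla_yu}^2,\qquad\Delta u=e^{2z}(u_{tt}+u_{zz})+\Delta_yu.
\]
From $\Delta_\infty u=\frac12\langle\nabla u,\nabla\abs{\nabla u}^2\rangle$ we obtain the identity
\begin{align}\label{eq:exact}
\begin{split}
e^{-4z}\cN_\eps(t+\psi)={}&\hess\psi[\xi,\xi]+\psi_z\bigl((1+\psi_t)^2+\psi_z^2\bigr)\\
&+\eps G\,\bigl(\psi_{tt}+\psi_{zz}+e^{-2z}\Delta_y\psi\bigr).
\end{split}
\end{align}
Here $\hess\psi$ is the matrix of second derivatives in $(t,z,y)$, and
\[
\xi=(1+\psi_t,\ \psi_z,\ e^{-2z}\nabla_y\psi),\qquad G=(1+\psi_t)^2+\psi_z^2+e^{-2z}\abs{\nabla_y\psi}^2.
\]
So the angle $t$ solves $\cN_\eps u=0$ for every $\eps$. For $\eps=0$ the linearization at $t$ is a multiple of the backward heat operator $\partial_z+\partial_t^2$.

The following informal description may serve as a guide.
\begin{enumerate}
\item Points are polar for the heat operator. We can therefore remove a fine lattice of very small holes from the $(t,z)$-plane, each of which has only a weak effect.
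\item On the holes we prescribe data that oscillate rapidly in $y$. They act as a source $f$ depending on a fast variable $Y$, and they fix the level of the solution between the holes.
\item For finite $p$ the source is balanced by a Laplacian in $Y$, so the level is governed by the mean of $f$. For $p=\infty$ it is balanced by an infinity-Laplacian in $Y$. We take $f=\Delta_\infty\phi$ with $\phi$ periodic and the mean of $f$ nonzero. Then the two levels differ.
\item We realize the holes as thin spikes of the boundary, and place one family of spikes for each $p_j$ in a single domain.
\end{enumerate}

\subsection{Approximate consistency with a model equation}

The first lemma will keep different families of spikes from interacting.

\begin{lemma}\label{lem:local}
There are $\delta,M>0$, depending only on $d$, such that for $\abs{y_0}\leq1$ and $0\leq M\eps<\kappa\leq1$ the function $\psi=\delta e^{-z}(\abs{y-y_0}^2+\kappa)$ satisfies
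\[
\cN_\eps(t+\psi)<0<\cN_\eps(t-\psi)\qquad\text{in }\cQ.
\]
\end{lemma}
\begin{proof}
Let $\delta\leq1$. We have $\psi_t=0$, $\psi_z=-\psi$, $\abs{\hess\psi}\leq C\delta$ and $\psi_z^2+\abs{\nabla_y\psi}^2\leq C\delta\psi$.
The right side of \eqref{eq:exact} is thus at most
\[
C\delta^2\psi-\psi+C\eps\delta\leq(C\delta^2-1+C/M)\psi,
\]
which is negative for small $\delta$ and large $M$.
Since $\psi_t=0$, replacing $\psi$ by $-\psi$ reverses the sign of \eqref{eq:exact}.
\end{proof}

Fix $\beta>5/2$. For a large number $N$ define
\begin{align}\label{eq:param}
\begin{gathered}
a=(\log N)^{-2},\qquad\sigma=\frac1{aN},\qquad\tau=\frac{a^2}{\sqrt N},\qquad v=N^{-\beta},\\
\eps=av^2,\qquad h=v\tau N,\qquad D=v^2\tau a^4N.
\end{gathered}
\end{align}
Here $\sigma$ will be the size of a hole relative to the lattice, $h$ the order of the height of a spike, and $D$ the order of the error. As $N\to\infty$,
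\begin{align}\label{eq:bD}
b:=\frac v{\tau\sigma^2}=N^{5/2-\beta}=o(a^2),\qquad D=a^5\sqrt N\,\eps=\eps^{1-\frac1{4\beta}+o(1)}.
\end{align}
Given a center $y^*$ with $\abs{y^*}\leq1/2$, introduce
\[
T=\frac t\tau,\qquad Z=\frac z{\tau^2},\qquad Y=\frac{y-y^*}{v\tau},\qquad q=T^2+\frac{Z^2+\abs Y^2}N.
\]
On the ellipsoid $\cE:=\{q<N\}$ we have $\abs t<a^2$, $\abs z<a^4$ and $\abs{y-y^*}<h$.
Let $\abs{(T,Z)}_{\mathrm{par}}=(T^4+Z^2)^{1/4}$, which satisfies the triangle inequality.
Let $\varrho=\varrho(T,Z)<1$ be the corresponding distance to $\mathbb Z^2$. Finally, put
\[
\cH=\partial_Z+\partial_T^2,\qquad
\cM_\nu\Psi=\cH\Psi+2\langle\nabla_Y\Psi,\nabla_Y\Psi_T\rangle+\hess_Y\Psi[\nabla_Y\Psi,\nabla_Y\Psi]+\nu\Delta_Y\Psi.
\]

\begin{lemma}\label{lem:consistency}
Let $N$ be large and $0\leq\nu\leq1$.
Suppose that, at a point of $\cE\cap\{\varrho\geq\sigma\}$, a smooth function $\Psi(T,Z,Y)$ satisfies $\abs{\Psi_T}\leq\sigma^{-2}$, and that all its other derivatives of order one and two satisfy
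\[
\abs{\partial_T^i\partial_Z^l\nabla_Y^m\Psi}\leq\varrho^{-1-i-2l}.
\]
Then at this point
\[
\tau v^{-2}e^{-4z}\,\cN_{\nu v^2}(t+v^2\tau\Psi)=\cM_\nu\Psi+O(a^4\varrho^{-3}).
\]
\end{lemma}
\begin{proof}
Put $\psi=v^2\tau\Psi$. By \eqref{eq:exact} the left side equals
\[
\hess\Psi[\Xi,\Xi]+\Psi_Z\bigl((1+\psi_t)^2+\psi_z^2\bigr)+\nu G\Bigl(v^2\Psi_{TT}+\frac{v^2}{\tau^2}\Psi_{ZZ}+e^{-2z}\Delta_Y\Psi\Bigr),
\]
where $\Xi=(1+v^2\Psi_T,\ v^2\tau^{-2}\Psi_Z,\ e^{-2z}\nabla_Y\Psi)$.
We have $v^2\leq v^2\tau^{-2}=b^2\sigma^4\leq b^2\varrho^4$.
It follows that $\abs{\psi_t}$, $\abs{\psi_z}$ and $\abs{\nabla_y\psi}^2$ are at most $b^2$, and that $\abs{\Xi_Z}\leq b^2\varrho$.
Hence all terms containing $\Xi_Z$, as well as the first two terms in the last bracket, are $O(b^2\varrho^{-3})$.
The remaining terms are those of $\cM_\nu\Psi$, multiplied by factors $1+O(b^2+\abs z)$.
Each of them is $O(\varrho^{-3})$, and $b^2+\abs z\leq2a^4$.
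\end{proof}

\subsection{Perturbations of the angle function}

We first construct the potentials of the holes.

\begin{lemma}\label{lem:potentials}
There is $c_0>0$ such that for all small $\sigma>0$ there are smooth, nonnegative, $\mathbb Z^2$-periodic functions $\Gamma,\widehat\Gamma,B$ of $(T,Z)$ with the following properties.
\begin{enumerate}
\item[(i)] On $\{\varrho\geq\sigma\}$ we have $\cH\Gamma=1$, $\cH\widehat\Gamma\leq1$ and $\cH B\leq-\varrho^{-3}-4$.
\item[(ii)] $\widehat\Gamma\geq2c_0/\sigma$ on $\{\varrho\leq3\sigma\}$, and $1/\sigma\leq B\leq C\abs{\log\sigma}/\sigma$ everywhere.
\item[(iii)] For $0\leq i+l\leq2$, the derivatives $\partial_T^i\partial_Z^l$ of $\Gamma$ and $\widehat\Gamma$ are bounded by $C\max\{\sigma,\varrho\}^{-1-i-2l}$. For $1\leq i+l\leq2$ the same holds for $B/\abs{\log\sigma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The symbol of $\cH$ vanishes only at the zero frequency.
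So there is a distribution $\Gamma_0$ on $\R^2/\mathbb Z^2$ with $\cH\Gamma_0=1-\delta_0$, where $\delta_0$ is the Dirac mass.
By hypoellipticity, $\Gamma_0$ is smooth away from the origin. Near the origin it differs by a smooth function from
\[
E=(4\pi\abs Z)^{-1/2}e^{-T^2/(4\abs Z)}\mathbf 1_{\{Z<0\}}.
\]
After adding a constant, $\Gamma_0\geq0$ everywhere and $\Gamma_0\geq E$ where $\abs{(T,Z)}_{\mathrm{par}}\leq1/4$.
Also $\abs{\partial_T^i\partial_Z^l\Gamma_0}\leq C\varrho^{-1-i-2l}$ for $i+l\leq2$.

Let $\eta\geq0$ be smooth, of integral one, supported in $\{\abs\cdot_{\mathrm{par}}<3\}$ and positive on $\{\abs\cdot_{\mathrm{par}}\leq2\}$.
For $0<r\leq1/12$ let $\eta_r$ be the periodization of $r^{-3}\eta(T/r,Z/r^2)$, and let $\Gamma_r=\Gamma_0*\eta_r$ on the torus. Then
\[
\cH\Gamma_r=1-\eta_r,\qquad\Gamma_r\geq\frac cr\ \text{ on }\{\varrho\leq r\},\qquad\abs{\partial_T^i\partial_Z^l\Gamma_r}\leq C\max\{r,\varrho\}^{-1-i-2l}.
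\]
The lower bound holds because $E$ has integral $cr^2$ over $\{\abs\cdot_{\mathrm{par}}\leq r\}$.
For the upper bound, differentiate $\Gamma_0$ if $\varrho\geq6r$. Otherwise differentiate $\eta_r$ and use $\int_{\{\varrho<9r\}}\Gamma_0\leq Cr^2$.

Now take
\[
\Gamma=\Gamma_{\sigma/3},\qquad\widehat\Gamma=\Gamma_{3\sigma},\qquad B=C_1\sum_r\bigl(\Gamma_r-2\Gamma+C_2/\sigma\bigr),
\]
where $r$ runs through the $O(\abs{\log\sigma})$ numbers $\sigma,2\sigma,4\sigma,\dots$ that are at most $1/12$.
On $\{\varrho\geq\sigma\}$ we have $\cH B=-C_1\sum_r(1+\eta_r)$.
If in addition $\varrho\leq1/12$, the term with $r\leq\varrho<2r$ has $\eta_r\geq c\varrho^{-3}$.
All claims follow for large $C_1$ and $C_2$.
\end{proof}

The next lemma is where we need $d-2\geq2$.

\begin{lemma}\label{lem:mean}
There are trigonometric polynomials $\phi,\chi$ in $(Y_1,Y_2)$ such that $f:=\Delta_\infty\phi$ satisfies $\Delta\chi=f+\frac38$.
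\end{lemma}
\begin{proof}
Take unit vectors $k_1,k_2,k_3$ in the $(Y_1,Y_2)$-plane with sum zero, and let $\phi=-\sum_i\cos\langle k_i,Y\rangle$.
This function is doubly periodic and $\Delta\phi=-\phi$.
Denote the mean over a period cell by a bar. Two integrations by parts give
\[
\overline f=-\tfrac12\,\overline{\Delta\phi\,\abs{\nabla\phi}^2}=\tfrac12\,\overline{\phi\abs{\nabla\phi}^2}=\tfrac14\,\overline{\phi^3}.
\]
Exactly twelve ordered triples of the vectors $\pm k_i$ have sum zero, so $\overline{\phi^3}=-12/8$.
Thus $f+\frac38$ is a trigonometric polynomial of mean zero, and we can solve for $\chi$ term by term.
\end{proof}

The rescaled datum on the holes will be $\Psi_*:=-a^3f(Y)\,\Gamma(T,Z)$.
Since $a^3/\sigma=a^4N$, there is a constant $C_0$ with
\begin{align}\label{eq:C0}
\abs{\Psi_*}\leq C_0a^4N.
\end{align}
With $S:=B+q$ and a constant $K$, define
\begin{align*}
W^\pm&:=\Psi_*+a\phi\pm Ka^4S,\\
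V&:=\Psi_*+a^2\chi+\tfrac38a^3\bigl(c_0/\sigma-\widehat\Gamma\bigr)-Ka^4S.
\end{align*}

\begin{proposition}\label{prop:barriers}
There is $K=K(d)$ such that the following hold for all sufficiently large $N$.
\begin{enumerate}
\item[(a)] In $\cE\cap\{\varrho>\sigma\}$,
\[
\cN_0(t+v^2\tau W^+)<0<\cN_0(t+v^2\tau W^-),\qquad\cN_\eps(t+v^2\tau V)>0.
\]
\item[(b)] On $\partial\cE$, each of $W^+$, $-W^-$ and $-V$ is at least $2C_0a^4N$.
\item[(c)] $W^-\leq\Psi_*\leq W^+$ everywhere, and $V\leq W^-$ on $\{\varrho\leq3\sigma\}$.
\item[(d)] $V-W^+\geq\frac14c_0a^4N$ at $(T,Z,Y)=(\frac12,0,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $\cE$ we have $\abs{q_T}\leq2\sqrt N$ and $\cH q\leq4$, and the other derivatives of $q$ are bounded.
Hence $\cH S\leq-\varrho^{-3}$ in $\cE\cap\{\varrho\geq\sigma\}$.
For fixed $K$ and large $N$ we have $Ka\leq1$, and by Lemma~\ref{lem:potentials}(iii) the functions $W^\pm$ and $V$ satisfy the hypotheses of Lemma~\ref{lem:consistency}.
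The implied constants below are then independent of $K$.

In $\cE\cap\{\varrho\geq\sigma\}$ the first and second $Y$-derivatives of $W^\pm-a\phi$ and of $V-a^2\chi$ are $O(a^3\varrho^{-1})$.
Moreover, $\nabla_YW^\pm_T=\nabla_YV_T=O(a^3\varrho^{-2})$ and $\cH\Psi_*=-a^3f$.
For $W^\pm$, the quadratic term of $\cM_0$ is therefore $O(a^4\varrho^{-3})$, and the cubic term is $a^3f+O(a^5\varrho^{-3})$. This gives
\[
\cM_0W^\pm=\pm Ka^4\cH S+O(a^4\varrho^{-3}).
\]
For $V$ both nonlinear terms are $O(a^4\varrho^{-3})$, while $a\Delta_YV=a^3(f+\frac38)+O(a^4\varrho^{-1})$. This gives
\[
\cM_aV=\tfrac38a^3(1-\cH\widehat\Gamma)-Ka^4\cH S+O(a^4\varrho^{-3}).
\]
So $-\cM_0W^+$, $\cM_0W^-$ and $\cM_aV$ are all at least $(K-C)a^4\varrho^{-3}$.
As $\eps=av^2$, Lemma~\ref{lem:consistency} yields (a) for a large $K$.
We fix such a $K$ with $K\geq3C_0+c_0+1$.

On $\partial\cE$ we have $S\geq N$, so (b) follows from \eqref{eq:C0} and $a^4N\to\infty$.
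The first part of (c) follows from $a^4S\geq a^4/\sigma=a^5N\to\infty$.
On $\{\varrho\leq3\sigma\}$, Lemma~\ref{lem:potentials}(ii) gives $V-W^-\leq C-\frac38c_0a^4N<0$.
At the point in (d) we have $\varrho=1/2$, $\widehat\Gamma\leq C$ and $S\leq C\abs{\log\sigma}/\sigma\leq CN/\log N$. Thus
\[
V-W^+\geq\tfrac38c_0a^4N-C-\frac{CKa^4N}{\log N}\geq\tfrac14c_0a^4N.\qedhere
\]
\end{proof}

\subsection{Slow convergence}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $j\geq2$ put $k_j=k$ and $\beta_j=\max\{\frac52,3k+\frac12\}+\frac1j$.
For the $C^\infty$ statement put $k_j=j$ and $\beta_j=3j+1$ instead.
We use the construction above with $\beta=\beta_j$, $N=N_j$ and the center
\[
y^*_j=(2h_j,\ 2^{-j},\ 0,\dots,0),
\]
and mark the resulting objects by the index $j$.
Each requirement on $N_j$ below involves only that index and holds for all large $N_j$.
Let $p_j=2+1/\eps_j$, and require $p_j\geq j+d$ and $M\eps_j<1$.

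\emph{Step 1: The infinity-harmonic function.}
Let $r_j=2^{-j-3}$, and let $\cB_j\subset\R^{d-2}$ be the open ball of radius $r_j$ about $2^{-j}e_2$.
These balls have disjoint closures.
We require that $\overline{\cE_j}$ lies in the ball of radius $r_j/4$ about $x_j:=(0,0,2^{-j}e_2)$, and that
\begin{align}\label{eq:small}
C_0D_j\leq\delta e^{-1}r_j^2/4.
\end{align}
Let $H_j=\overline{\cE_j}\cap\{\varrho_j\leq\sigma_j\}$ and $H=\{0\}\cup\bigcup_jH_j$. This is a compact subset of $\cQ$. Prescribe
\[
u_\infty=t\ \text{ on }\partial\cQ\cup\{0\},\qquad u_\infty=t+v_j^2\tau_j\Psi_{*,j}\ \text{ on }H_j.
\]
The function $v_j^2\tau_j\Psi_{*,j}$ is bounded by $C_0D_j$, and by Lemma~\ref{lem:potentials}(iii) its gradient is $O(b_j)=O(1)$ in all of $\cQ$.
The distance from $H_j$ to the rest of $H\cup\partial\cQ$ is at least $r_j/2$.
By \eqref{eq:small}, the prescribed values are therefore Lipschitz.
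We extend them by solving $\Delta_\infty u_\infty=0$ in $\cQ\setminus H$. The resulting function is Lipschitz on $\overline\cQ$.

\emph{Step 2: The domain.}
Let $\Omega_0\Subset\cQ$ be a smooth domain which coincides with $\{y_1>0\}$ in the ball of radius $3/4$ about the origin.
Let $\zeta_j(t,z,y')\in[0,1]$ be smooth, equal to $1$ within distance $r_j/2$ of the projection of $x_j$, and supported within distance $r_j$ of it.
Let $\vartheta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
\[
F_j(t,z,y')=4h_j\,\zeta_j\,\vartheta(\varrho_j/\sigma_j),\qquad\Omega=\Omega_0\cap\Bigl\{y_1>\sum_jF_j(t,z,y')\Bigr\}.
\]
The functions $F_j$ are smooth and have disjoint supports. With a constant $C_j$ independent of $N_j$,
\[
\norm{F_j}_{C^{k_j}}\leq C_jh_j(\tau_j\sigma_j)^{-2k_j}=C_j\,a_j^{2-2k_j}N_j^{3k_j+\frac12-\beta_j}.
\]
We require this to be at most $2^{-j-2}$. Then $\Omega$ is a domain of class $C^k$, respectively $C^\infty$.

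On $\overline{\cE_j}$ we have $h_j\leq y_1\leq3h_j$. Hence $F_j>0$ at every point of $\partial\Omega\cap\overline{\cE_j}$, and so
\begin{align}\label{eq:geom}
\partial\Omega\cap\overline{\cE_j}\subset\{\varrho_j\leq3\sigma_j\}.
\end{align}
Let $R_j=\min\{h_j,\tau_j^2\sigma_j^2\}$.
A point within distance $R_j$ of $H_j$ has $\varrho_j\leq2\sigma_j$, $\zeta_j=1$ and $y_1\leq4h_j$, so it does not belong to $\Omega$.
In particular $\Omega\subset\cQ\setminus H$, and $u_\infty$ solves \eqref{eq:inf} with the Lipschitz datum $g:=u_\infty|_{\partial\Omega}$.
Let $u_p$ solve \eqref{eq:p} with the same datum.

\emph{Step 3: Localization.}
Put $m(y)=C_0D_j$ for $y\in\cB_j$, and $m(y)=0$ if $y$ lies in none of these balls.
Fix $\abs{y_0}\leq1$.
If $y_0\notin\cB_i$, then $\abs{y-y_0}\geq r_i/2$ on $H_i$.
So by \eqref{eq:small}, for every $\kappa\in(0,1]$,
\[
\abs{u_\infty-t}\leq m(y_0)+\delta e^{-z}(\abs{y-y_0}^2+\kappa)\qquad\text{on }H\cup\partial\cQ.
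\]
By Lemma~\ref{lem:local} this inequality holds in $\overline\cQ$, and in particular on $\partial\Omega$.
By the same lemma it then holds for $u_{p_j}$ in $\overline\Omega$, provided $\kappa>M\eps_j$.
We evaluate at $y=y_0$ and let $\kappa$ decrease to $0$ and to $M\eps_j$, respectively.
Since $\eps_j/D_j\to0$ as $N_j\to\infty$, we obtain
\begin{align}\label{eq:apriori}
\abs{u_\infty-t}\leq m(y)\ \text{ in }\overline\cQ,\qquad\abs{u_{p_j}-t}\leq2C_0D_j\ \text{ in }\overline\Omega\cap\overline{\cE_j}.
\end{align}

\emph{Step 4: The error.}
We fix $j$ and omit it from the rescaled objects.
The boundary of $\cE\setminus H_j$ lies in $\partial\cE\cup H_j$.
Proposition~\ref{prop:barriers}(a)--(c), \eqref{eq:apriori} and comparison give
\[
t+v^2\tau W^-\leq u_\infty\leq t+v^2\tau W^+\qquad\text{in }\overline\cE.
\]
On $\partial\Omega\cap\overline\cE$, \eqref{eq:geom} and (c) now imply
\[
u_{p_j}=u_\infty\geq t+v^2\tau W^-\geq t+v^2\tau V.
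\]
On $\overline\Omega\cap\partial\cE$ we have $u_{p_j}\geq t+v^2\tau V$ by \eqref{eq:apriori} and (b).
Since $\Omega\cap\cE\subset\{\varrho>\sigma\}$, part (a) extends this inequality to $\Omega\cap\cE$.
The point in (d) has $F_j=0$ and $y_1=2h>0$, so it lies in $\Omega\cap\cE$. There
\[
u_{p_j}-u_\infty\geq v^2\tau(V-W^+)\geq\tfrac14c_0D_j.
\]
By \eqref{eq:bD}, for large $N_j$ it follows that
\[
\norm{u_{p_j}-u_\infty}_\infty\geq p_j^{-1+(1-1/j)/(4\beta_j)}.
\]
For finite $k$ the exponent tends to $-\theta_k$.
In the $C^\infty$ case we also require $\Lambda(p_j)\leq p_j^{1/(8\beta_j)}$, which gives the claimed bound.

\emph{Step 5: The gradient.}
On the open set $\Omega\cap\{y\notin\bigcup_j\overline{\cB_j}\}$ we have $u_\infty=t$ by \eqref{eq:apriori}.
Now let $x\in\Omega$ have $y\in\overline{\cB_j}$.
By Step 2, for large $N_j$ the Euclidean ball of radius $cR_j$ about $x$ lies in $\cQ\setminus H$, and $\abs{u_\infty-t}\leq C_0D_j$ in this ball.
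The quotient $D_j/R_j$ tends to zero as $N_j\to\infty$, because
\[
D/h=va^4,\qquad D/(\tau\sigma)^2=b^2\tau\sigma a^3.
\]
So $u_\infty$ has oscillation at most $CR_j$ in the ball.
By Proposition~\ref{prop:C1}, the $C^{0,\alpha}$ seminorm of $\nabla(u_\infty-t)$ in the ball of half the radius is at most $CR_j^{-\alpha}$.
Taylor's formula at distance $sR_j$ from $x$ gives, for small $s>0$,
\[
\abs{\nabla u_\infty(x)-\nabla t(x)}\leq Cs^\alpha+\frac{CD_j}{sR_j}.
\]
Choosing first $s$ and then $N_j$, we make this less than $1/10$.
As $\abs{\nabla t}=e^z\geq1/e$, we conclude that $\abs{\nabla u_\infty}\geq1/4$ in $\Omega$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We bound the derivative of a regularized solution with respect to $\eps=1/(p-2)$ and then integrate. For a modulus $\omega$ write
\[
I(\omega):=\int_0^\infty\omega(e^{-s^2})\,\mathrm ds.
\]

\subsection{The regularized equation}\label{sec:reg}

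In this subsection and the next, $\Omega$ is smooth, $0\in\Omega$ and $\diam\Omega\leq1$.
The datum $g\in C^\infty(\overline\Omega)$ has a modulus $\omega$ with $\omega=1$ on $[1,\infty)$.
By concavity $\omega(r)\geq r$ on $[0,1]$, and so $I(\omega)\geq c$.

For $0<\eps\leq1/(8d)$ and $0<\gamma\leq1/2$ let $u=u^{\eps,\gamma}$ solve
\begin{align}\label{eq:reg}
\eps\Delta u+\hess u[n,n]=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\end{align}
where $w=(\gamma^2+\abs{\nabla u}^2)^{1/2}$ and $n=\nabla u/w$.
This is the Euler--Lagrange equation of $\int_\Omega w^p$ for $p=2+1/\eps$.
It is uniformly elliptic, obeys the comparison principle, and has a unique solution in $C^\infty(\overline\Omega)$; see \cite[Chapters 10 and 15]{GT}.
Its linearization is
\[
\cL\varphi=\operatorname{tr}(\mathsf A\,\hess\varphi)+\langle\mathsf b,\nabla\varphi\rangle,\qquad\mathsf A=\eps\,\mathrm{Id}+n\otimes n,\qquad\mathsf b=\frac2w(\mathrm{Id}-n\otimes n)\hess u\,n.
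\]
By the implicit function theorem, $u$ is continuously differentiable in $\eps$, and
\begin{align}\label{eq:dot}
\cL(\partial_\eps u)=-\Delta u\ \text{ in }\Omega,\qquad\partial_\eps u=0\ \text{ on }\partial\Omega.
\end{align}

\begin{lemma}\label{lem:modulus}
The function $u$ has the modulus $\overline\omega(r):=2\omega(r^{1/4})$.
\end{lemma}
\begin{proof}
Let $x_0\in\partial\Omega$, $r=\abs{x-x_0}$ and $0<\rho\leq1$.
The function $\varphi(r)=\omega(\rho)+\sqrt{r/\rho}$ dominates $\omega(r)$.
On $(0,1]$ it satisfies $\varphi'\geq\gamma$ and $\varphi''=-\varphi'/(2r)$.
The operator in \eqref{eq:reg}, applied to $\varphi$, is therefore at most $(d\eps-\frac14)\varphi'/r<0$.
Hence $\abs{u(x)-g(x_0)}\leq\varphi(\abs{x-x_0})$.
Comparing $u$ with its translates gives $\abs{u(x)-u(y)}\leq\varphi(\abs{x-y})$ for all $x,y\in\overline\Omega$.
Now take $\rho=\abs{x-y}^{1/2}$.
\end{proof}

Write $\abs\xi_{\mathsf A}^2=\langle\xi,\mathsf A\xi\rangle$, and define
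\[
\lambda=\log w,\qquad\cD=\frac{\eps\abs{\hess u}^2+\abs{\hess u\,n}^2}{w^2},\qquad\Theta_j=\tanh(\lambda-j)\quad(j\in\mathbb Z),
\]
where $\abs{\hess u}$ is the Frobenius norm. Then
\begin{align}\label{eq:basic}
\abs{\mathsf b}\leq2\sqrt\cD,\qquad\abs{\Delta u}\leq\sqrt{d/\eps}\;w\sqrt\cD.
\end{align}

\begin{lemma}\label{lem:bernstein}
We have $\cL\Theta_j\geq\frac12\cosh^{-2}(\lambda-j)\,\cD$.
Furthermore, let $\zeta_0\colon\R\to[0,1]$ be a fixed smooth function whose derivative is supported in $[-1,2]$, and let $\zeta=\zeta_0(\lambda-j)$.
Then every smooth scalar or vector function $\varphi$ satisfies
\begin{align}\label{eq:product}
\cL(\zeta^2\abs\varphi^2)\geq\zeta^2\bigl(\abs{\nabla\varphi}_{\mathsf A}^2-2\abs\varphi\abs{\cL\varphi}\bigr)-C\abs\varphi^2\cL\Theta_j.
\end{align}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:reg} gives $\cL(\partial_iu)=0$.
Hence $\cL(w^2/2)=w^2\cD$, which means $\cL\lambda=\cD-2\abs{\nabla\lambda}_{\mathsf A}^2$.
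Since $\nabla\lambda=\hess u\,n/w$ and $\hess u[n,n]=-\eps\Delta u$,
\[
\abs{\nabla\lambda}_{\mathsf A}^2=\frac{\eps\abs{\hess u\,n}^2+\eps^2(\Delta u)^2}{w^2}\leq d\eps\cD\leq\frac\cD8.
\]
The first claim follows from the chain rule and $\abs{\tanh''}\leq2\tanh'$.
The chain rule also gives $\abs{\cL(\zeta^2)}+\abs{\nabla\zeta}_{\mathsf A}^2\leq C\cL\Theta_j$.
Now expand the left side of \eqref{eq:product} by the product rule, and bound the mixed term by $\zeta^2\abs{\nabla\varphi}_{\mathsf A}^2+16\abs\varphi^2\abs{\nabla\zeta}_{\mathsf A}^2$.
\end{proof}

\subsection{Dependence on the exponent}

\begin{proposition}\label{prop:derivative}
We have $\norm{\partial_\eps u}_\infty\leq C\eps^{-1/2}\bigl(I(\omega)+\gamma\eps^{-3/2}\bigr)$.
\end{proposition}
\begin{proof}
By \eqref{eq:dot}, \eqref{eq:basic} and the maximum principle, it suffices to find $\Phi$ with
\begin{align}\label{eq:goal}
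\cL\Phi\geq cw\sqrt\cD,\qquad\norm\Phi_\infty\leq C\bigl(I(\omega)+\gamma\eps^{-3/2}\bigr).
\end{align}
Cover $\R$ by the intervals $J_j=[j,j+1]$ for integers $j\leq0$, and $J_j=[j,2j]$ for $j=1,2,4,8,\dots$
For each of them we construct $\Phi_j$ with $\cL\Phi_j\geq0$ in $\Omega$ and $\cL\Phi_j\geq cw\sqrt\cD$ on $\{\lambda\in J_j\}$.

\emph{Small gradients.}
Let $j\leq0$. Take $\zeta_0$ equal to $1$ on $[0,1]$ and supported in $[-1,2]$, and take $\varphi(x)=x$.
Put $\mu_j=1/2$ if $e^{j-1}\geq2\gamma$, and $\mu_j=\eps$ otherwise.
Where $\zeta\neq0$ we have
\[
\abs{\nabla\varphi}_{\mathsf A}^2=d\eps+\abs n^2\geq\mu_j,\qquad2\abs\varphi\abs{\cL\varphi}\leq4\sqrt\cD\leq\frac{\mu_j}2+\frac{8\cD}{\mu_j}.
\]
By Lemma~\ref{lem:bernstein}, for large $C$ the function
\[
\Phi_j=e^j\mu_j^{-1/2}\bigl(\zeta^2\abs x^2+C\mu_j^{-1}\Theta_j\bigr)
\]
satisfies $\cL\Phi_j\geq e^j\mu_j^{-1/2}\zeta^2(\mu_j/2+\cD)\geq e^j\zeta^2\sqrt\cD$, as required.
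Moreover, $\sum_{j\leq0}\norm{\Phi_j}_\infty\leq C(1+\gamma\eps^{-3/2})$.

\emph{Large gradients.}
Let $j\geq1$ and $L=e^j$, and let $R=R(d)\geq1$ be a large constant.
Extend $u$ to $\R^d$ with the modulus $\overline\omega$ of Lemma~\ref{lem:modulus}, and let $\bar u$ be its mollification at scale $R/L$.
Put $\varphi=u-\bar u$ and $m_j=\overline\omega(R/L)\leq2$. With constants independent of $R$,
\[
\abs\varphi\leq m_j,\qquad\abs{\nabla\bar u}\leq CL/R,\qquad\abs{\hess\bar u}\leq CL^2/R^2.
\]
Take $\zeta_0=0$ on $(-\infty,-1]$ and $\zeta_0=1$ on $[0,\infty)$.
Where $\zeta\neq0$ we have $w\geq L/e\geq1$. So for large $R$
\[
\abs{\nabla\varphi}_{\mathsf A}\geq\langle n,\nabla\varphi\rangle\geq\tfrac34w-CL/R\geq\tfrac12w.
\]
At the same points $\cL u=2\gamma^2w^{-2}\hess u[n,n]$ is bounded by $\sqrt\cD$.
Hence $\abs{\cL\varphi}\leq CL\sqrt\cD+CL^2/R^2$, and for large $R$
\[
2\abs\varphi\abs{\cL\varphi}\leq\tfrac18w^2+Cm_j^2\frac{L^2}{w^2}\cD\leq\tfrac18w^2+Cm_j^2\cL\Theta_j.
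\]
The last step uses $L^2/w^2=e^{-2(\lambda-j)}\leq C\cosh^{-2}(\lambda-j)$ for $\lambda\geq j-1$.
We now fix $R$. By \eqref{eq:product}, for large $C$ the function $P_j=m_j^{-2}\zeta^2\varphi^2+C\Theta_j$ satisfies
\[
\abs{P_j}\leq C+1,\qquad\cL P_j\geq\frac{\zeta^2w^2}{8m_j^2}.
\]
The function $Q_j=\sum_{i=j}^{2j}\Theta_i$ satisfies $\abs{Q_j}\leq2j$ and $\cL Q_j\geq0$ in $\Omega$, and $\cL Q_j\geq c\cD$ on $\{\lambda\in J_j\}$.
By the inequality of arithmetic and geometric means,
\[
\Phi_j=m_j\bigl(j^{1/2}P_j+j^{-1/2}Q_j\bigr)
\]
has the required properties. By concavity of $\omega$,
\[
\norm{\Phi_j}_\infty\leq C\sqrt j\,\omega(e^{-j/4})\leq C\int_{\sqrt{j/8}}^{\sqrt{j/4}}\omega(e^{-s^2})\,\mathrm ds.
\]
These bounds sum to at most $CI(\omega)$ over $j=1,2,4,\dots$

The range of $\lambda$ meets only finitely many intervals $J_j$. The sum of the corresponding functions $\Phi_j$ satisfies \eqref{eq:goal}.
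\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By comparison, translation and scaling we may assume that $g_p=g_\infty=g$, $0\in\Omega$ and $\diam\Omega=1$.
Extend $g$ to $\R^d$ with modulus $\omega$.
We first suppose that this extension is smooth, and show that
\begin{align}\label{eq:smooth}
\norm{u_p-u_\infty}_\infty\leq Cp^{-1/2}I(\omega).
\end{align}
We may normalize $\omega(1)=1$ and replace $\omega$ by $\min\{\omega,1\}$, since only distances up to $1$ occur in $\overline\Omega$.
For $p<8d+2$, \eqref{eq:smooth} follows from the maximum principle.

Let $p\geq8d+2$, and exhaust $\Omega$ by smooth subdomains $\Omega'$ containing $0$.
The solutions in $\Omega'$ with datum $g$ differ from $u_p$ and $u_\infty$ by at most $\max_{\partial\Omega'}\abs{u_p-g}$ and $\max_{\partial\Omega'}\abs{u_\infty-g}$.
Both quantities tend to zero, so we may work in the setting of Section~\ref{sec:reg}.

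Let $p<p'<\infty$, $\eps=1/(p-2)$ and $\eps'=1/(p'-2)$. Integrating Proposition~\ref{prop:derivative} gives
\[
\norm{u^{\eps,\gamma}-u^{\eps',\gamma}}_\infty\leq C\sqrt\eps\,I(\omega)+C\gamma/\eps'.
\]
As $\gamma\to0$, the minimizers $u^{\eps,\gamma}$ are equicontinuous and bounded in $W^{1,p}(\Omega)$.
By lower semicontinuity every limit minimizes $\int_\Omega\abs{\nabla u}^p$, so they converge uniformly to $u_p$.
The same applies to $p'$.
Hence $\norm{u_p-u_{p'}}_\infty\leq C\sqrt\eps\,I(\omega)$, and letting $p'\to\infty$ proves \eqref{eq:smooth}.

For general $g$, mollify at the scale $r_0=e^{-p}$.
This changes $u_p$ and $u_\infty$ by at most $\omega(r_0)$.
The new datum has the modulus $\widetilde\omega(r)=\min\{\omega(r),C\omega(r_0)r/r_0\}$, and
\[
I(\widetilde\omega)\leq\int_0^{\sqrt p}\omega(e^{-s^2})\,\mathrm ds+C\omega(r_0).
\]
Since $\omega(r_0)\leq p^{-1/2}\int_0^{\sqrt p}\omega(e^{-s^2})\,\mathrm ds$, the theorem follows from \eqref{eq:smooth}.
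\end{proof}

\end{document}
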